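\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The exact risk of sparse linear regression\\ over an arbitrary parameter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimality results for structured sparse regression, such as those for the double sparse model, are usually proved for one parameter space at a time and up to unspecified constants. We give one formula that holds for every parameter space, with leading constant one. The minimax risk is the largest variance of a prior under which $X\beta$ is sub-Gaussian at the noise level. The formula allows a factor $1\pm\eps$ in the risk and in the noise level, and an additive term of the order of the oracle risk. It requires no symmetry or convexity. It covers both estimation and prediction, for every design with bounded restricted condition number at a sufficiently large constant multiple of the sparsity. The same criterion describes all attainable risk functions, and variable selection followed by least squares attains them. We also show that the Bayes prediction risk of every sparse prior can be read from its rate--distortion curve. As an application, we find the exact minimax constant of double sparse regression under stationary correlated designs, and show that it is attained without knowledge of either sparsity level.
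\end{abstract}

\section{Introduction}

In high-dimensional regression, prior knowledge about the coefficients often goes well beyond the number of nonzero entries. Consider the model
\[
y=X\beta+\xi,\qquad \xi\sim\mathcal N(0,\sigma^2\mathbb I_n),
\]
with a fixed design $X\in\R^{n\times p}$. The vector $\beta$ lies in a set $\Theta$ of sparse or nearly sparse vectors, which may encode groups, hierarchies, graph patterns or bounds on the signal strength. In the following basic example, the $p=md$ coordinates are divided into $m$ consecutive groups of size $d$, and $\|\beta\|_{0,2}$ counts the groups on which $\beta$ does not vanish.

\begin{definition}[Double sparse space]
$\Theta(s,s_0)=\{\beta\in\R^p:\|\beta\|_{0,2}\le s,\ \|\beta\|_0\le ss_0\}$.
\end{definition}

Under a restricted isometry condition, Zhang, Li, Liu and Yin \cite{ZLLY} showed that iterative hard thresholding attains the minimax order
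\[
\frac{\sigma^2}{n}\Big(ss_0\log\frac{ed}{s_0}+s\log\frac{em}{s}\Big)
\]
on this space. They obtained nearly the same order with unknown $s$, $s_0$ and $\sigma$. They also showed that the error falls to the oracle order $\sigma^2ss_0/n$ under beta-min conditions.

Minimaxity, adaptation and the oracle rate are cases of one question: given $\Theta$ and $X$, which risk functions can an estimator have? We answer it for every $\Theta$, up to the order of the oracle risk. For the minimax risk the answer is
\begin{equation}\label{eq:informal}
\inf_{\hat\beta}\sup_{\beta\in\Theta}\E_\beta\|\hat\beta-\beta\|^2
\approx\sup\Big\{\E_\pi\|\beta-\E_\pi\beta\|^2:\ \pi(\Theta)=1,\ X\beta\text{ is $\sigma$-sub-Gaussian under }\pi\Big\}.
\end{equation}
The right side involves no estimator and no posterior distribution. Once the mean of $\pi$ is fixed, it is a linear program in $\pi$.

\subsection{Related Work}

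Rates for double sparsity were established in \cite{CZZ,LZY,ZLLY}, and signal conditions for exact recovery in \cite{LLZY}. Coding complexity gives upper bounds for general support structures \cite{HZM}. Local entropy determines the minimax rate for convex sets in the sequence model \cite{Ney}. These results hold up to constant factors.

Exact constants are known for particular symmetric classes. In the sequence model these include nearly black vectors \cite{DJHS}, $\ell_q$ balls \cite{DJ} and sparse vectors with a minimum signal \cite{Nda}. In regression they include unstructured sparsity with isotropic Gaussian design \cite{SC,GGWM}. The lower bounds rest on priors with independent coordinates or blocks, which a general $\Theta$ does not support. Guo, Ghosh, Weng and Maleki \cite{GGWM} point out that sharp asymptotics for fixed non-orthogonal designs are missing even for unstructured sparsity.

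On the Bayesian side, all-or-nothing transitions in Gaussian noise were proved under overlap conditions on the prior \cite{NZ,HL}. Hou and Liu \cite{HL} leave the families that violate their condition open. For Bernoulli noise, Lee, Pernice, Rajaraman and Zadik \cite{LPRZ} found the whole error curve for weakly dense planted subgraphs. For arbitrary set families they located the minimax thresholds up to a constant factor. Their picture of a recoverable core and a spread remainder is the closest precedent for ours. Zadik \cite{Zad} used a posterior sample to bound the Bayes risk from below by a distortion--rate function. We start from the same coupling and show that sparsity leads to a two-sided comparison with constant one.

\subsection{Main Results and Contributions}

\begin{itemize}
\item Theorem \ref{thm:main} proves \eqref{eq:informal} for every parameter space, in finite samples and for correlated designs. It characterizes entire risk functions. To our knowledge the result is new even in the sequence model, where it holds with no assumption at all.
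\item Theorem \ref{thm:bayes} determines the Bayes prediction risk of an arbitrary sparse prior, with no independence or overlap condition.
\item Theorem \ref{thm:design} shows that the design matters only through its Gram matrix on sparse vectors. Sharp results for the sequence model therefore carry over to regression with a small restricted isometry constant.
\item Theorem \ref{thm:ds} evaluates the formula for double sparsity under stationary designs. Correlation changes the element term and the group term by different factors.
\end{itemize}
These results concern statistical limits. The noise level is known, and we make no claim about running time.

\subsection{Organization}

Section \ref{sec:main} states the main theorem. Section \ref{sec:bayes} treats Bayes risks and the comparison of designs, and Section \ref{sec:ds} treats double sparsity. Section \ref{sec:conc} concludes. Proofs are in Appendix A and auxiliary lemmas in Appendix B.

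\subsection{Notations}

Put $\tau^2=\sigma^2/n$ and $\|h\|_X=\|Xh\|_2/\sqrt n$. The symbol $\|\cdot\|$ denotes the loss norm, which is either $\|\cdot\|_2$ (estimation) or $\|\cdot\|_X$ (prediction). The minimax risk is $R(\Theta)=\inf_{\hat\beta}\sup_{\beta\in\Theta}\E_\beta\|\hat\beta-\beta\|^2$. The vector $\beta_S$ agrees with $\beta$ on $S$ and vanishes elsewhere.

All priors have finite support. We write $\Var(\pi)=\E_\pi\|\beta-\E_\pi\beta\|^2$, and $\Var_X(\pi)$ when the norm is $\|\cdot\|_X$. A random vector $\theta$ is \emph{$\lambda$-sub-Gaussian} if
\[
\E\exp\langle a,\theta-\E\theta\rangle\le\exp(\lambda^2\|a\|_2^2/2)\quad\text{for all }a.
\]
Its covariance is then at most $\lambda^2\mathbb I$. Entropy $H$ and mutual information $I$ use natural logarithms.

\section{Analysis of attainable risks}\label{sec:main}

We first describe the conditions on the design and the estimators that we use. We then state matching upper and lower bounds.

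\subsection{Design condition and effective sparsity}

Let $\cS$ be any family of subsets of $\{1,\dots,p\}$ that is closed under taking subsets. Let $\cS_L$ be the set of vectors supported on a union of $L$ members of $\cS$.

\begin{assumption}[Sparse Riesz condition]\label{as:src}
$\kappa^{-1}\|h\|_2\le\|h\|_X\le\kappa\|h\|_2$ for all $h\in\cS_L$.
\end{assumption}

This is the condition of \cite{ZH}, restricted to the structure $\cS$. For double sparse supports it involves only $(Ls,s_0)$-sparse vectors. Unlike the condition in \cite{ZLLY}, it allows any fixed $\kappa$, but we need a larger constant $L$.

\begin{definition}[Effective sparsity]
A function $k:\Theta\to[0,\infty)$ is an effective sparsity if every $\beta\in\Theta$ has a set $S(\beta)\in\cS$ with
\[
|S(\beta)|\le k(\beta),\qquad \|\beta-\beta_{S(\beta)}\|_2^2\vee\|\beta-\beta_{S(\beta)}\|_X^2\le\tau^2k(\beta).
\]
\end{definition}

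If all supports lie in $\cS$, one can take $k(\beta)=\|\beta\|_0$. In the sequence model, where $X^\top X=n\mathbb I_p$, let $\cS$ contain all sets and let $S(\beta)=\{i:|\beta_i|>\tau\}$. Then Assumption \ref{as:src} holds for all $L$, and for any $\Theta$ one can take $\tau^2k(\beta)=\sum_i\beta_i^2\wedge\tau^2$. In both cases $\tau^2k(\beta)$ has the order of the risk of an oracle that is told which variables to keep.

\begin{definition}[Sub-Gaussian priors]
Let $\cG_\lambda(\Theta)$ be the set of priors on $\Theta$ under which $X\beta$ is $\lambda\sigma$-sub-Gaussian, and put $V_\lambda(\Theta)=\sup\{\Var(\pi):\pi\in\cG_\lambda(\Theta)\}$.
\end{definition}

For example, take the sequence model with independent coordinates, each equal to $a$ with a small probability $q$ and to zero otherwise. This prior lies in $\cG_1$ up to $a^2\approx2\tau^2\log(1/q)$, where its variance is about $2\tau^2pq\log(1/q)$. This is the classical risk for nearly black vectors \cite{DJHS}.

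\subsection{Selection followed by least squares}

Fix $\alpha\in(0,1)$ and draw $g\sim\mathcal N(0,\sigma^2\mathbb I_n)$ independently of $y$. As in \cite{RY}, the vectors
\[
y_1=\sqrt{1-\alpha}\,y+\sqrt\alpha\,g,\qquad y_2=\sqrt\alpha\,y-\sqrt{1-\alpha}\,g
\]
are independent. A \emph{select-and-refit estimator} chooses $\hat S\in\cS$ from $y_1$ by a possibly randomized rule. It then returns the least squares coefficients of $y_2/\sqrt\alpha$ on the columns in $\hat S$.

\subsection{Matching upper and lower bounds}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2]$ and $\kappa\ge1$ there are constants $L$ and $C$, depending only on $(\eps,\kappa)$, with the following property. Let Assumption \ref{as:src} hold, let $\Theta\subseteq\R^p$ be arbitrary, and let $k$ be an effective sparsity. For either loss:
\begin{itemize}
\item[(i)] Every estimator and every $\pi\in\cG_{1-\eps}(\Theta)$ satisfy
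\[
\E_\pi\E_\beta\|\hat\beta-\beta\|^2\ge(1-\eps)\Var(\pi)-C\tau^2\E_\pi k.
\]
\item[(ii)] Let $r:\Theta\to[0,\infty)$ satisfy $\E_\pi r\ge\Var(\pi)$ for all $\pi\in\cG_{1+\eps}(\Theta)$. Then some select-and-refit estimator satisfies
\[
\E_\beta\|\hat\beta-\beta\|^2\le(1+\eps)r(\beta)+C\tau^2k(\beta)\qquad\text{for all }\beta\in\Theta.
\]
\end{itemize}
\end{theorem}

Part (i) says that each sub-Gaussian prior imposes a linear constraint on risk functions. Part (ii) says that there are no other constraints. Since $r$ may depend on $\beta$, this decides whether one estimator can meet prescribed risks on several classes at once. It also shows that shrinkage gains nothing over selection at this level of accuracy. For fixed $\kappa$ the proof gives $L=O(\eps^{-6})$ and $C=O(\eps^{-17})$; we have not optimized the exponents.

\begin{corollary}\label{cor:minimax}
In the setting of Theorem \ref{thm:main}, let $K=\sup_\Theta k<\infty$. Then
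\[
(1-\eps)V_{1-\eps}(\Theta)-C\tau^2K\le R(\Theta)\le(1+\eps)V_{1+\eps}(\Theta)+C\tau^2K.
\]
Suppose that $\Theta$ is star-shaped about the origin. Along any sequence of problems with $\kappa$ bounded, $L\to\infty$ and $\tau^2K=o(R(\Theta))$,
\[
R(\Theta)=(1+o(1))\,V_1(\Theta).
\]
\end{corollary}

The first statement is Theorem \ref{thm:main} with $r$ constant. The second follows because shrinking a prior towards the origin gives $V_{c\lambda}\le c^2V_\lambda$ for $c\ge1$.

Corollary \ref{cor:minimax} also gives the general form of a beta-min condition. The oracle rate $O(\tau^2K)$ is attainable if $V_{1+\eps}(\Theta)=O(\tau^2K)$, and only if $V_{1-\eps}(\Theta)=O(\tau^2K)$.

\begin{remark}
The additive term cannot be removed. In the sequence model, let $\Theta$ be the ball of radius $\tau\sqrt p$, so that $K=p$. Independent signs give $V_1=\tau^2p$, whereas halving the least squares estimator gives $R(\Theta)\le\tau^2p/2$.
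\end{remark}

\section{Bayes risk and the role of the design}\label{sec:bayes}

\subsection{The Bayes risk of an arbitrary sparse prior}

For $\beta\sim\pi$, let $W$ be any finite-valued random variable that minimizes
\[
I(\beta;W)+\frac{1}{2\lambda^2\tau^2}\E\|\beta-\E[\beta\mid W]\|_X^2 ,
\]
and put $D_\pi(\lambda)=\E\|\beta-\E[\beta\mid W]\|_X^2$. A minimizer exists by Lemma \ref{lem:desc}. Thus $D_\pi(\lambda)$ is the distortion at a point where Shannon's rate--distortion curve has slope $-1/(2\lambda^2\tau^2)$.

\begin{theorem}\label{thm:bayes}
In the setting of Theorem \ref{thm:main}, every prior $\pi$ on $\Theta$ satisfies
\[
(1-\eps)D_\pi(1-\eps)-C\tau^2\E_\pi k\le\E\|\beta-\E[\beta\mid y]\|_X^2\le(1+\eps)D_\pi(1+\eps)+C\tau^2\E_\pi k.
\]
\end{theorem}

Varying $\sigma$ gives the entire error curve. When the oracle risk is negligible, the Bayes risk therefore has an all-or-nothing transition exactly when the distortion has one, and at the same noise level.

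The idea of the proof is as follows. A posterior sample $\beta'$ has twice the Bayes risk. We show that its error splits into two nearly orthogonal halves: the part of $\beta$ that it misses, and the false entries that it adds. Deleting the false entries removes half of the error. It costs at most $k(\beta')$ bits, since they form a subset of a known support. The pruned sample turns out to be a nearly optimal lossy description of $\beta$. Paying one bit for each element of a known support is a device from the proofs of the spread lemma \cite{ALWZ,MNSZ}.

\subsection{Comparison of designs}

\begin{theorem}\label{thm:design}
For every $\eps\in(0,1/2]$ and $\kappa\ge1$ there are $L$ and $C$ such that the following holds. Consider two models with the same $\tau$ and with designs $X$ and $X'$, possibly with different numbers of rows. Suppose that both satisfy Assumption \ref{as:src}, that $k$ is an effective sparsity for both, and that
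\[
\|h\|_{X'}\le(1-\eps)\|h\|_X\qquad\text{for all }h\in\cS_L.
\]
If an estimator has a finite estimation risk $r(\beta)$ under $X'$, then some estimator under $X$ has estimation risk at most $(1+\eps)r(\beta)+C\tau^2k(\beta)$ for all $\beta\in\Theta$.
\end{theorem}

When $p>n$, data from $X$ cannot in general be converted into data from $X'$, because $X$ has a kernel. Theorem \ref{thm:design} transfers the risks nonetheless.

\section{Exact adaptive risk under double sparsity}\label{sec:ds}

Let $\Sigma_{ij}=\varrho(i-j)$ be a covariance on $\mathbb Z$ with $\sum_i|\varrho(i)|<\infty$. We use the same letter for its restriction to $\{1,\dots,p\}$. Define
\[
\phi_j=\inf\Big\{\frac{h^\top\Sigma h}{\|h\|_2^2}:h\in\R^{\mathbb Z},\ 1\le\|h\|_0\le j\Big\},\qquad
\phi_\infty=\lim_{j\to\infty}\phi_j,\qquad \phi_*=\min_{j\ge1}j\phi_j,
\]
where we assume $\phi_\infty>0$. Put $\Psi(0,0)=0$ and
\[
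\Psi(s,\nu)=\frac{2\nu}{\phi_*}\log\frac{esd}{\nu}+\frac{2s}{\phi_\infty}\log\frac{em}{s}.
\]

\begin{theorem}\label{thm:ds}
For every $\eps\in(0,1/2]$ there are positive constants $\delta$, $L$ and $C$, depending only on $\eps$ and $\varrho$, such that the following holds for the estimation loss. Suppose that
\begin{equation}\label{eq:gram}
\big|\,\|h\|_X^2-h^\top\Sigma h\,\big|\le\delta\|h\|_2^2\qquad\text{for all }h\in\cS_L.
\end{equation}
\begin{itemize}
\item[(i)] A single estimator satisfies, for all $\beta\in\cS_1$,
\[
\E_\beta\|\hat\beta-\beta\|_2^2\le\tau^2\big\{(1+\eps)\Psi(\|\beta\|_{0,2},\|\beta\|_0)+C(1+\|\beta\|_0)\big\}.
\]
\item[(ii)] If $1\le s\le m$, $C\le s_0\le d$ and $\Theta(s,s_0)\subseteq\cS_1$, then
\[
R(\Theta(s,s_0))\ge\tau^2\big\{(1-\eps)\Psi(s,ss_0)-Css_0\big\}.
\]
\end{itemize}
\end{theorem}

The family $\cS$ may contain the supports of many double sparse spaces. The estimator in (i) serves all of them, so not knowing $(s,s_0)$ costs nothing in the leading constant.

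Suppose that the rows of $X$ are independent $\mathcal N(0,\Sigma)$ vectors and that $\cS$ consists of the supports in $\Theta(s,s_0)$. The usual covariance bound \cite[Theorem 4.6.1]{Ver} and a union bound give \eqref{eq:gram} with probability tending to one when $n/\Psi(s,ss_0)\to\infty$. If also $s_0\to\infty$ and $\Psi(s,ss_0)/(ss_0)\to\infty$, the minimax risk given $X$ is
\[
R(\Theta(s,s_0))=(2+o_P(1))\frac{\sigma^2}{n}\Big(\frac{ss_0}{\phi_*}\log\frac{ed}{s_0}+\frac{s}{\phi_\infty}\log\frac{em}{s}\Big).
\]

\begin{remark}
For $\varrho(i)=\rho^{|i|}$ with $0\le\rho<1$, we have $\phi_1=1$, $\phi_2=1-\rho$ and $\phi_\infty=(1-\rho)/(1+\rho)$. Hence $\phi_*=1$ exactly when $\rho\le1/2$. Any positive correlation inflates the group term, while the element term is unchanged until $\rho$ exceeds $1/2$. The simulations in \cite{ZLLY} use $\rho=1/2$, for which the asymptotic risk is
\[
\frac{\sigma^2}{n}\Big(2ss_0\log\frac{ed}{s_0}+6s\log\frac{em}{s}\Big).
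\]
\end{remark}

\section{Conclusion}\label{sec:conc}

Above the order of the oracle risk, sub-Gaussian priors are the only obstruction to accurate sparse regression. The search for an exact minimax constant, an adaptive estimator or an oracle rate thus reduces to bounding the variance of such priors. For double sparsity this takes one entropy count and one construction.

Our estimators come from a minimax argument. The framework includes Gaussian hidden clique problems, for which no efficient optimal method is known, so efficient versions must be sought for particular structures. We also leave open the cases of unknown $\sigma$, of non-Gaussian noise, and of risks comparable to the oracle risk, where the formula does not give the constant.

\appendix
\section*{Appendix}

We replace $(y,X,\beta)$ by $(y/\sigma,X/\sqrt n,\beta/\tau)$. Then $y=X\beta+Z$ with $Z$ standard Gaussian, $\tau=1$ and $\|h\|_X=\|Xh\|_2$. The symbol $\lesssim$ hides constants that depend only on $\kappa$, or only on $\varrho$ in the proof of Theorem \ref{thm:ds}. The constant $C$ may also depend on $\eps$ and may change from line to line. Throughout, $t\ge2$ is an integer and $L\ge2t$.

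For $\beta\sim\pi$, write
\[
\bar k=\E k(\beta),\qquad D(W)=\E\|\beta-\E[\beta\mid W]\|_X^2,\qquad \mathcal I(\gamma)=I(\beta;\sqrt\gamma X\beta+Z).
\]
Let $\beta^{[S]}$ minimize $\|\beta-b\|_X$ over vectors $b$ supported on $S$. A \emph{$\lambda$-description} is a minimizer in Lemma \ref{lem:desc}.

Every finite-valued $W$ satisfies
\begin{equation}\label{eq:univ}
\mathcal I(\gamma)\le I(\beta;W)+\gamma D(W)/2 .
\end{equation}
Indeed, neither side changes if we take $Z$ independent of $(\beta,W)$. With $Y=\sqrt\gamma X\beta+Z$, we then have $\mathcal I(\gamma)\le I(\beta;W)+I(\beta;Y\mid W)$. The last term is at most the mean divergence of $\mathcal N(\sqrt\gamma X\beta,\mathbb I)$ from $\mathcal N(\sqrt\gamma X\E[\beta\mid W],\mathbb I)$, which is $\gamma D(W)/2$.

\section*{Appendix A: Proofs of main results}

The central step shows that \eqref{eq:univ} is nearly attained for every sparse prior. The error depends on the Bayes risk and on $\bar k$, but not on the entropy of the prior.

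\begin{proposition}\label{prop:key}
Let $\gamma\in[1/2,4]$ and let $\beta'$ be drawn from the posterior given $\sqrt\gamma X\beta+Z$. Put $M=\frac12\E\|\beta-\beta'\|_X^2$, which is the Bayes prediction risk, and
\[
\Delta=M/\sqrt t+t^{5/2}\bar k .
\]
There is a finite-valued $\Gamma$, having $\beta'$ as a component, such that
\begin{align}
I(\beta;\Gamma)+\gamma D(\Gamma)/2-\mathcal I(\gamma)&\lesssim\Delta,\label{eq:a}\\
M-D(\Gamma)&\lesssim\Delta,\label{eq:b}\\
\E\big\|\E[\beta\mid\Gamma]-\beta^{[S(\beta')]}\big\|_X^2&\lesssim\Delta.\label{eq:c}
\end{align}
\end{proposition}

\subsection*{Proof of Proposition \ref{prop:key}}

Replacing $(X,\kappa,k)$ by $(\sqrt\gamma X,2\kappa,4k)$, we may assume $\gamma=1$. Put $\cE=M/t+t^2\bar k$. Then $\cE\le\Delta$ and $\sqrt{\cE(M+\cE)}\lesssim\Delta$. Applying \eqref{eq:T1} to point masses gives $\E\|\beta-\beta'\|_2^2\lesssim M+\bar k$.

\subsubsection*{Step 1 (Two symmetric descriptions).}

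Conditionally on $\beta$, let $W$ be a $\sqrt t$-description of the vector $(\beta',X\beta')$. We generate it from the pair $(\beta,\beta')$ with fresh randomness. Generate $W'$ from the reversed pair $(\beta',\beta)$ by the same rule. Since the pair is exchangeable, $(\beta,\beta',W)$ and $(\beta',\beta,W')$ have the same law. Define
\[
\Gamma=(\beta',W'),\qquad u=\E[\beta\mid\Gamma],\qquad v=\E[\beta'\mid\beta,W],\qquad D=D(\Gamma).
\]
By Lemma \ref{lem:desc}, $(\beta',X\beta')$ is $\sqrt t$-sub-Gaussian given $(\beta,W)$, and $(\beta,X\beta)$ is $\sqrt t$-sub-Gaussian given $\Gamma$. The same lemma gives
\[
J:=I(\beta';W\mid\beta)=I(\beta;W'\mid\beta')\le\frac{\E\|\beta-\beta'\|_2^2+2M}{2t}\lesssim\cE .
\]
By symmetry and Pythagoras' theorem,
\begin{equation}\label{eq:pyth}
\E\|\beta'-v\|_X^2=D,\qquad \E\|\beta-v\|_X^2=2M-D .
\end{equation}
In particular $D\le2M$ and $Q:=\E\|u-v\|_X^2\le4M$.

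\subsubsection*{Step 2 (Information about the noise).}

Since $\beta$ and $\beta'$ are independent and identically distributed given $y$,
\[
\mathcal I(1)=I(\beta';y)=I(\beta';\beta,y)=I(\beta;\beta')+I(\beta';Z\mid\beta).
\]
The last term equals $I(Z;\beta,\beta',W)$, because $Z$ is independent of $\beta$, and $W$ is independent of $Z$ given $(\beta,\beta')$. Lemma \ref{lem:trans} and \eqref{eq:pyth} therefore give
\[
I(\beta';Z\mid\beta)\ge\tfrac12\E\big\|\E[Z\mid\beta,\beta',W]\big\|_2^2\ge\E\langle Z,X(\beta'-v)\rangle-D/2 .
\]
The vector $y-X\beta'=Z-X(\beta'-\beta)$ has the same law as $Z$. Comparing second moments gives $\E\langle Z,X(\beta'-\beta)\rangle=M$.

Next, $I(Z;\beta,W)=I(Z;W\mid\beta)\le J$ by data processing. As $v-\beta$ is a function of $(\beta,W)$, Lemma \ref{lem:trans} and Cauchy--Schwarz give $|\E\langle Z,X(v-\beta)\rangle|\le2\sqrt{JM}\lesssim\Delta$. Since $I(\beta;\Gamma)=I(\beta;\beta')+J$, we obtain
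\begin{equation}\label{eq:step2}
I(\beta;\Gamma)+M-D/2-\mathcal I(1)\lesssim\Delta .
\end{equation}

\subsubsection*{Step 3 (The vector $v$ is close to a subvector of $\beta'$).}

Let $S'=S(\beta')$ and $b=\beta'_{S'}$. A star denotes conditioning on $(\beta,W)$. Put
\[
\bar b=\E_*b,\qquad k_*=\E_*k(\beta'),\qquad T=\{i:P_*(i\in S')>1/t\}.
\]
Then $|T|\le tk_*$. We bound the three terms in
\[
v-b_T=(v-\bar b)+(\bar b_T-b_T)+\bar b_{T^c}.
\]
For the first, Jensen's inequality gives $\|v-\bar b\|_X^2\le k_*$.

For the second, each coordinate of $\beta'$ has conditional variance at most $t$, so $\E_*\|b_T-\bar b_T\|_2^2\le2t|T|+2k_*$. Applying Assumption \ref{as:src} to the difference of two conditionally independent copies of $b_T$ gives $\E_*\|b_T-\bar b_T\|_X^2\lesssim t^2k_*$.

For the third, let $i\notin T$. Cauchy--Schwarz gives $\bar b_i^2\le\E_*b_i^2/t$, that is,
\begin{equation}\label{eq:light}
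\bar b_i^2\le\E_*(b_i-\bar b_i)^2/(t-1).
\end{equation}
The average $\tilde b$ of $t$ conditionally independent copies of $b_{T^c}$ lies in $\cS_t$. Hence
\[
\|\bar b_{T^c}\|_X^2\le\E_*\|\tilde b\|_X^2\le\kappa^2\E_*\|\tilde b\|_2^2\le\frac{3\kappa^2}{t}\E_*\|b-\bar b\|_2^2 .
\]
Finally, $\E\|b-\bar b\|_2^2\le\E\|b-\beta\|_2^2\lesssim M+\bar k$. Together these bounds give
\begin{equation}\label{eq:core}
\E\|v-b_T\|_X^2\lesssim\cE .
\end{equation}

\subsubsection*{Step 4 (Orthogonality).}

Given $\Gamma$, the vector $b$ is known, so $b_T$ takes at most $2^{k(\beta')}$ values. Let $\tilde u=\E[\beta\mid\Gamma,b_T]$. Lemma \ref{lem:trans}, applied conditionally on $\Gamma$, gives
\[
\E\|\tilde u-u\|_X^2\le2t\,H(b_T\mid\Gamma)\le2t\bar k\lesssim\cE .
\]
Write $\langle\cdot,\cdot\rangle_X$ for the inner product of $\|\cdot\|_X$. We have
\[
\E\langle\beta-u,v-u\rangle_X=\E\langle\tilde u-u,b_T-u\rangle_X+\E\langle\beta-u,v-b_T\rangle_X .
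\]
By Cauchy--Schwarz and \eqref{eq:core}, both terms are $\lesssim\sqrt{\cE(M+\cE)}\lesssim\Delta$ in absolute value. Expanding $\E\|(\beta-u)-(v-u)\|_X^2=2M-D$ now yields
\begin{equation}\label{eq:half}
|M-D-Q/2|\lesssim\Delta .
\end{equation}

\subsubsection*{Step 5 (Conclusion).}

Inserting \eqref{eq:half} into \eqref{eq:step2} gives
\[
\big\{I(\beta;\Gamma)+D/2-\mathcal I(1)\big\}+Q/2\lesssim\Delta .
\]
The term in braces is nonnegative by \eqref{eq:univ}. This proves \eqref{eq:a} and $Q\lesssim\Delta$. Then \eqref{eq:b} follows from \eqref{eq:half}.

Let $P$ project onto the span of the columns in $S'$. It is a function of $\Gamma$, and
\[
X\beta^{[S']}-Xu=PX(\beta-u)-(\mathbb I-P)X(u-b_T).
\]
The first term has mean square at most $t\bar k$, because $X\beta$ has conditional covariance at most $t\mathbb I$. The second has mean square $\lesssim Q+\cE$ by \eqref{eq:core}. This proves \eqref{eq:c}. \qed

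\subsection*{Proof of Theorem \ref{thm:main}}

\subsubsection*{Step 1 (Lower bound).}

Let $\pi\in\cG_{1-\eps}(\Theta)$ and $V=\Var_X(\pi)$. Apply Proposition \ref{prop:key} with $\gamma=(1-\eps)^{-2}\in[1+2\eps,4]$. Lemma \ref{lem:trans} gives $\gamma(V-D(\Gamma))\le2I(\beta;\Gamma)$. Hence \eqref{eq:a} implies $\gamma V/2-\mathcal I(\gamma)\lesssim\Delta$.

Let $M(x)=D(\sqrt xX\beta+Z)$. This function is nonincreasing and bounded by $V$. The I--MMSE identity \cite{GSV} states that $\mathcal I(\gamma)=\frac12\int_0^\gamma M(x)\,dx$. Therefore
\[
\eps\,(V-M(1))\le\frac12\int_0^\gamma(V-M(x))\,dx\lesssim\Delta\le V/\sqrt t+t^{5/2}\bar k .
\]
Now $V-M(1)=\E\|\E[\beta\mid y]-\E\beta\|_X^2$. By \eqref{eq:T3} and \eqref{eq:T2},
\[
\Var(\pi)-\E\|\beta-\E[\beta\mid y]\|^2\lesssim\eps^{-1}\big(\Var(\pi)/\sqrt t+t^{5/2}\bar k\big).
\]
Taking $t$ to be a large multiple of $\eps^{-4}$ proves (i).

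\subsubsection*{Step 2 (Upper bound for one prior).}

Let $\pi$ be any prior on $\Theta$. Take $\alpha=\eps/2$, $\gamma=1-\alpha$ and $\lambda=1+\eps$, so that $\gamma-\lambda^{-2}\ge\eps/2$. Draw $\beta'$ from the posterior given $y_1$ and select $\hat S=S(\beta')$. Since $y_2$ is independent of $y_1$ given $\beta$, the refitted estimator satisfies
\begin{equation}\label{eq:refit}
\E\|\hat\beta-\beta\|^2\le\E\|\beta-\beta^{[\hat S]}\|^2+\kappa^2\bar k/\alpha .
\end{equation}

Take $\Gamma$ from Proposition \ref{prop:key}. Conditionally on $\Gamma$, let $W$ be a $\lambda$-description of $X\beta$. Put
\[
u'=\E[\beta\mid\Gamma,W],\qquad D'=D(\Gamma,W),\qquad V'=\E\|\beta-u'\|^2 .
\]
Each conditional law of $\beta$ given $(\Gamma,W)$ lies in $\cG_{1+\eps}(\Theta)$. The hypothesis on $r$ therefore gives $V'\le\E_\pi r$.

Lemma \ref{lem:desc} gives $I(\beta;W\mid\Gamma)\le(D(\Gamma)-D')/(2\lambda^2)$. By \eqref{eq:univ} for the pair $(\Gamma,W)$,
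\[
\mathcal I(\gamma)\le I(\beta;\Gamma)+\frac{D(\Gamma)-D'}{2\lambda^2}+\frac{\gamma D'}{2}.
\]
Comparing this with \eqref{eq:a}, we find
\begin{equation}\label{eq:refine}
\E\|u'-\E[\beta\mid\Gamma]\|_X^2=D(\Gamma)-D'\lesssim\Delta/\eps .
\end{equation}
By \eqref{eq:b}, $M-D'\lesssim\Delta/\eps$. Insert this into the definition of $\Delta$. If $\eps\sqrt t$ is large enough, we can solve for $\Delta$ and use \eqref{eq:T2} to get
\[
\Delta\lesssim D'/\sqrt t+t^{5/2}\bar k\lesssim V'/\sqrt t+t^{5/2}\bar k .
\]
By \eqref{eq:c} and \eqref{eq:refine}, $\E\|u'-\beta^{[\hat S]}\|_X^2\lesssim\Delta/\eps$. Now apply \eqref{eq:T1} to the law of $\beta$ given $(\Gamma,W)$ and the point mass at $\beta^{[\hat S]}$, and take expectations:
\[
\E\|u'-\beta^{[\hat S]}\|^2\lesssim\eps^{-1}\big(V'/\sqrt t+t^{5/2}\bar k\big).
\]
We also have $\E\|\beta-\beta^{[\hat S]}\|^2\le(1+\eps/2)V'+(1+2/\eps)\E\|u'-\beta^{[\hat S]}\|^2$. Take $t$ to be a large multiple of $\eps^{-6}$. By \eqref{eq:refit}, the average risk under $\pi$ is then at most $\E_\pi\bar r$, where $\bar r=(1+\eps)r+Ck$.

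\subsubsection*{Step 3 (One rule for all of $\Theta$).}

A randomized selection rule is a finite family $(\varphi_S)_{S\in\cS}$ of nonnegative functions in $L^\infty(\R^n)$ with sum one. These rules form a convex, weak-$*$ compact set. The risk at each $\beta$ is an affine and weak-$*$ continuous function of the rule, because $y_1$ has a density. For each finite $F\subseteq\Theta$, Step 2 and the minimax theorem give a rule whose risk is at most $\bar r$ on $F$. By the finite intersection property, one rule has risk at most $\bar r$ on all of $\Theta$. \qed

\subsection*{Proof of Theorem \ref{thm:bayes}}

For the lower bound, reveal a $(1-\eps)$-description of $X\beta$, generated independently of the noise. Then apply Theorem \ref{thm:main}(i) to each conditional law.

For the upper bound, let $W$ be a $\lambda$-description of $X\beta$ with $\lambda=1+\eps$, and take $\Gamma$ from Proposition \ref{prop:key} with $\gamma=1$. By \eqref{eq:a} and \eqref{eq:univ},
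\[
I(\beta;\Gamma)-I(\beta;W)+\tfrac12\big(D(\Gamma)-D(W)\big)\lesssim\Delta .
\]
Optimality of $W$ gives $I(\beta;\Gamma)-I(\beta;W)\ge-(D(\Gamma)-D(W))/(2\lambda^2)$. Hence $D(\Gamma)-D(W)\lesssim\Delta/\eps$. By \eqref{eq:b},
\[
M-D(W)\lesssim\eps^{-1}\big(M/\sqrt t+t^{5/2}\bar k\big).
\]
The claim follows when $t$ is a large multiple of $\eps^{-4}$. \qed

\subsection*{Proof of Theorem \ref{thm:design}}

Put $\eta=\eps/8$, and let $\pi\in\cG_{1+\eta}(\Theta)$ for the design $X$. Let $W$ be a $(1-\eta)$-description of $X'\beta$. Write $h=\E[\beta\mid W]-\E\beta$ and $I=I(\beta;W)$. Lemmas \ref{lem:desc}, \ref{lem:transfer} and \ref{lem:trans}, in this order, give
\[
(1-\eta)\sqrt{2I}\le\big(\E\|h\|_{X'}^2\big)^{1/2}\le(1-\eps)(1+\eta)\sqrt{2I}+\sqrt{2\Var_X(\pi)/t}+4\sqrt{\bar k}.
\]
The two coefficients of $\sqrt{2I}$ differ by at least $\eps/2$. Hence
\[
\E\|h\|_X^2\lesssim I\lesssim\eps^{-2}\big(\Var(\pi)/t+\bar k\big).
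\]
For large $t$, \eqref{eq:T3} gives $\E\|\beta-\E[\beta\mid W]\|_2^2\ge(1-\eta)\Var(\pi)-C\bar k$.

Each conditional law lies in $\cG_{1-\eta}(\Theta)$ for the design $X'$. Theorem \ref{thm:main}(i) thus yields $\Var(\pi)\le\E_\pi[(1-\eta)^{-2}r+Ck]$. As $\pi$ was arbitrary, Theorem \ref{thm:main}(ii) applies to the design $X$. This finishes the proof, because $(1+\eta)(1-\eta)^{-2}\le1+\eps$. \qed

\subsection*{Proof of Theorem \ref{thm:ds}}

Take $k(\beta)=1+\|\beta\|_0$, and let $\eta$ be a small multiple of $\eps$. For small $\delta$, condition \eqref{eq:gram} lets us compare $X$ with the designs $(1\pm2\eta)\Sigma^{1/2}$ by Theorem \ref{thm:design}. The parameter spaces are cones and the bounds depend only on supports, so multiplying the design by $c$ divides the attainable bounds by $c^2$. It therefore suffices to treat $X=\Sigma^{1/2}$.

\subsubsection*{Step 1 (Removing the frequent coordinates).}

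Let $\pi\in\cG_{1+\eta}(\cS_1)$ have mean $u$ and variance $V$. By Theorem \ref{thm:main}(ii), part (i) follows once we show
\begin{equation}\label{eq:goal}
V\le(1+O(\eta))\,\E\Psi(s,\nu)+C\bar k,
\end{equation}
where in Steps 1--3 we write $s=\|\beta\|_{0,2}$ and $\nu=\|\beta\|_0$.

Put $T=\{i:P(\beta_i\ne0)>1/t\}$ and $v=\beta_{T^c}$. Each $\beta_i$ has variance at most $4/\phi_\infty$, and $|T|\le t\bar k$. Bounding $u_{T^c}$ as in \eqref{eq:light}, we get
\begin{equation}\label{eq:petal}
V-\E\|v\|_2^2\lesssim t\bar k,\qquad \E\|\beta-u-v\|_2^2\lesssim t\bar k+V/t .
\end{equation}

\subsubsection*{Step 2 (Clusters).}

Choose $\ell$ so that $\omega:=\sum_{|i|>\ell}|\varrho(i)|\le\eta\phi_\infty$. Split the support of $v$ into clusters by cutting at every gap larger than $\ell$. Let $A_j$ be the union of the clusters $c$ with at least $j$ points. Let $N_j$ be the number of these clusters, and put $e_j=\sum_{c\subseteq A_j}v_c^\top\Sigma v_c$.

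Fix an integer $j_0\ge\phi_*/\phi_\infty$. Set $w_0=0$, $w_j=1/\phi_j$ for $1\le j<j_0$, and $w_{j_0}=1/\phi_\infty$. The increments $a_j=w_j-w_{j-1}$ are nonnegative. Each cluster satisfies $\|v_c\|_2^2\le w_{|c|\wedge j_0}v_c^\top\Sigma v_c$ and $w_{|c|\wedge j_0}\le|c|/\phi_*$. Consequently
\begin{equation}\label{eq:abel}
\|v\|_2^2\le\sum_{j\le j_0}a_je_j,\qquad \sum_{j\le j_0}a_jN_j\le\frac{\nu}{\phi_*},\qquad \sum_{j\le j_0}a_j=\frac1{\phi_\infty}.
\end{equation}

Let $P_A$ project onto the span of the columns in $A$. The entries of $\Sigma$ between different clusters form a matrix of norm at most $\omega$. Hence
\begin{equation}\label{eq:ej}
\|P_{A_j}Xv\|_2^2\ge2v_{A_j}^\top\Sigma v-v_{A_j}^\top\Sigma v_{A_j}\ge e_j-3\omega\|v\|_2^2 .
\end{equation}

\subsubsection*{Step 3 (Entropy count).}

The triple $(s,\nu,N_j)$ has entropy $O(\bar k)$. Given this triple, $A_j$ is determined by the $s$ active groups, by the $N_j$ left endpoints within these groups, and by the gaps inside the clusters. There are at most $\binom ms\binom{sd}{N_j}(\ell+2)^\nu$ possibilities. Since $N_j\log(\nu/N_j)\le\nu$,
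\[
H(A_j)\le\E\Big[s\log\frac{em}{s}+N_j\log\frac{esd}{\nu}\Big]+C\bar k .
\]
By \eqref{eq:abel}, $2\sum_ja_jH(A_j)\le\E\Psi(s,\nu)+C\bar k$.

Let $\theta=X(\beta-u)/(1+\eta)$, which is centered and $1$-sub-Gaussian. For a fixed set $A$ and an independent standard Gaussian vector $g$,
\[
\E e^{(1-\eta)\|P_A\theta\|_2^2/2}=\E e^{\sqrt{1-\eta}\langle P_Ag,\theta\rangle}\le\E e^{(1-\eta)\|P_Ag\|_2^2/2}=\eta^{-|A|/2}.
\]
The Donsker--Varadhan inequality and $I(\theta;A_j)\le H(A_j)$ then give
\[
(1-\eta)\E\|P_{A_j}\theta\|_2^2\le2H(A_j)+\bar k\log(1/\eta).
\]
Take $t=\lceil\eta^{-2}\rceil$. By \eqref{eq:petal} and \eqref{eq:ej},
\[
\E e_j\le(1+O(\eta))\,2H(A_j)+3\omega\E\|v\|_2^2+O(\eta)V+C\bar k .
\]
Summing with weights $a_j$ gives
\[
(1-3\eta)\E\|v\|_2^2\le(1+O(\eta))\E\Psi(s,\nu)+O(\eta)V+C\bar k .
\]
Together with \eqref{eq:petal}, this proves \eqref{eq:goal}.

\subsubsection*{Step 4 (A prior for the lower bound).}

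Choose patterns $f_1,f_2\in\R^{\mathbb Z}$, with at most $j_1$ and $j_2$ nonzero entries respectively, such that
\[
f_1^\top\Sigma f_1=f_2^\top\Sigma f_2=1,\qquad \|f_1\|_2^2\ge\frac{1-\eta}{\phi_\infty},\qquad \|f_2\|_2^2\ge\frac{(1-\eta)j_2}{\phi_*}.
\]
Cut each group into slots of a common length $\ell'$, ignoring any leftover. We take $\ell'$ so large that either pattern fits in the first half of a slot, and that translates placed there in distinct slots have a $\Sigma$-Gram matrix of norm at most $1+\eta$. This is possible because $\varrho$ is summable. We assume $s_0\ge\ell'\vee(j_1+j_2)/\eta$.

Put $N=\lfloor m/s\rfloor$. If $d\ge4\ell's_0$, put $q=\lfloor(s_0-j_1)/j_2\rfloor$ and $N'=\lfloor d/(2\ell's_0)\rfloor$. Otherwise put $q=0$ and $N'=1$. Each group then contains a first slot and $q$ further disjoint sets of $N'$ slots.

Form $s$ disjoint bundles of $N$ groups, and let $a=1-3\eta$. In each bundle, choose one group and put $a\sqrt{2\log N}\,f_1$ in its first slot. In each of its $q$ sets, choose one slot and put $a\sqrt{2\log N'}\,f_2$ there. All $s(q+1)\le ss_0$ choices are uniform and independent. The resulting vector lies in $\Theta(s,s_0)$, determines the choices, and has the constant squared norm
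\[
\|\beta\|_2^2=2a^2s\big(\|f_1\|_2^2\log N+q\|f_2\|_2^2\log N'\big)\ge(1-O(\eta))\Psi(s,ss_0)-Css_0 .
\]

\subsubsection*{Step 5 (Its sub-Gaussian components).}

A probability vector $(x_i)$ on $N$ points satisfies
\begin{equation}\label{eq:collision}
(\log N)\sum_ix_i^2\le\sum_ix_i\log(Nx_i)+1 .
\end{equation}
This follows from $x\log N\le\max\{\log(Nx),0\}+1/e$ and $x\log(Nx)\ge-1/(eN)$ for $x\in[0,1]$.

Let $W$ be a $(1-\eta)$-description of $X\beta$. The vector $\E[\beta\mid W]$ is a combination of the scaled translates, with conditional probabilities as coefficients. For the translates of $f_2$, merging the probabilities over the groups of a bundle can only increase their sum of squares. Apply \eqref{eq:collision} to the conditional law of each choice. By independence, the mutual informations of $W$ with the individual choices sum to at most $I(\beta;W)$. With Lemma \ref{lem:desc}, we obtain
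\[
2(1-\eta)^2I(\beta;W)\le\E\big\|\E[\beta\mid W]\big\|_X^2\le2a^2(1+\eta)\big\{I(\beta;W)+ss_0\big\}.
\]
Since $(1-\eta)^2-a^2(1+\eta)\ge\eta$, both $I(\beta;W)$ and $\E\|\E[\beta\mid W]\|_2^2$ are at most $Css_0$. Some conditional law therefore has variance at least $\|\beta\|_2^2-Css_0$. It lies in $\cG_{1-\eta}(\Theta(s,s_0))$, so Theorem \ref{thm:main}(i) proves (ii). \qed

\section*{Appendix B: Auxiliary lemmas}

We use the Gibbs variational principle: $\KL(\rho\|\pi)-\E_\rho f\ge-\log\E_\pi e^f$, with equality only for $\rho\propto\pi e^f$. The inequality is that of Donsker and Varadhan. The first lemma is a standard consequence; see, for example, \cite[Lemma 1]{KC}.

\begin{lemma}\label{lem:trans}
If $\theta$ is $\lambda$-sub-Gaussian, then $\E\|\E[\theta\mid W]-\E\theta\|_2^2\le2\lambda^2I(\theta;W)$ for every $W$.
\end{lemma}

\begin{proof}
Let $h(W)=\E[\theta\mid W]-\E\theta$ and $f=\lambda^{-2}\{\langle h(W),\theta-\E\theta\rangle-\|h(W)\|_2^2/2\}$. Under the product of the marginal laws, $\E e^f\le1$. Under the joint law, $\E f=\E\|h(W)\|_2^2/(2\lambda^2)$.
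\end{proof}

The next lemma restates the classical optimality conditions of rate--distortion theory \cite{Ber} as a decomposition of the prior. Austin \cite{Aus} gives related decompositions into concentrated measures.

\begin{lemma}\label{lem:desc}
Let $\beta$ take finitely many values, let $\theta$ be a vector-valued function of $\beta$, and let $\lambda>0$. The quantity
\[
I(\beta;W)+\E\|\theta-\E[\theta\mid W]\|_2^2/(2\lambda^2)
\]
attains its minimum over finite-valued $W$. For every minimizer, called a $\lambda$-description of $\theta$, each conditional law of $\theta$ is $\lambda$-sub-Gaussian, and
\[
2\lambda^2I(\beta;W)\le\E\|\E[\theta\mid W]-\E\theta\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the law of $\beta$. On the simplex of laws on its support, define the continuous function
\[
F(\rho)=\min_zF(\rho,z),\qquad F(\rho,z)=\KL(\rho\|\pi)+\E_\rho\|\theta-z\|_2^2/(2\lambda^2).
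\]
Choosing $W$ amounts to writing $\pi=\sum_wq_w\rho_w$ with $q_w>0$, and the objective is $\sum_wq_wF(\rho_w)$. The convex hull of the graph of $F$ is compact. Hence the minimum is attained, and it equals the convex envelope of $F$ at $\pi$. Comparison with a constant $W$ gives the stated inequality.

Since $\pi$ is in the relative interior of the simplex, the envelope has a supporting affine function $\rho\mapsto\E_\rho\psi$ there. Thus $F(\rho,z)\ge\E_\rho\psi$ for all $\rho$ and $z$. For a minimizer, equality holds at each $(\rho_w,z_w)$, where $z_w=\E_{\rho_w}\theta$. By the Gibbs principle,
\[
\E_\pi e^{\psi-\|\theta-z\|_2^2/(2\lambda^2)}\le1\quad\text{for all }z,\qquad
\rho_w=\pi\,e^{\psi-\|\theta-z_w\|_2^2/(2\lambda^2)} .
\]
Taking $z=z_w+\lambda^2a$ gives $\E_{\rho_w}\exp\{\langle a,\theta-z_w\rangle-\lambda^2\|a\|_2^2/2\}\le1$.
\end{proof}

Means of sparse vectors need not be sparse. The last lemma compares their norms by Maurey's sampling argument \cite{Pis}.

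\begin{lemma}\label{lem:transfer}
Let $\|\cdot\|_{(1)}$ and $\|\cdot\|_{(2)}$ be Euclidean seminorms with $\|h\|_{(1)}\le c\|h\|_{(2)}$ on $\cS_{2t}$. Let $\rho$ and $\rho'$ be priors with means $u$ and $u'$. Suppose that each of their atoms $\beta$ is a vector in $\cS_1$ plus a remainder whose two seminorms are at most $\sqrt{k(\beta)}$. Then
\[
\|u-u'\|_{(1)}\le c\Big\{\|u-u'\|_{(2)}^2+\frac{\Var_{(2)}(\rho)+\Var_{(2)}(\rho')}{t}\Big\}^{1/2}+(1+c)\Big(\sqrt{\E_\rho k}+\sqrt{\E_{\rho'}k}\Big).
\]
\end{lemma}

\begin{proof}
Let $h$ be the average of $t$ independent differences between a draw from $\rho$ and an independent draw from $\rho'$. Write $h=h_0+h_1$, where $h_0\in\cS_{2t}$ and $h_1$ collects the remainders. With $|\cdot|_i=(\E\|\cdot\|_{(i)}^2)^{1/2}$,
\[
\|u-u'\|_{(1)}\le|h|_1\le c|h_0|_2+|h_1|_1\le c|h|_2+c|h_1|_2+|h_1|_1 .
\]
Here $|h|_2^2$ is the expression in braces, and $|h_1|_i\le\sqrt{\E_\rho k}+\sqrt{\E_{\rho'}k}$.
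\end{proof}

Under Assumption \ref{as:src}, each of the two seminorms may be $\|\cdot\|_2$ or $\|\cdot\|_X$, and the lemma gives
\begin{equation}\label{eq:T1}
\|u-u'\|_{(1)}^2\lesssim\|u-u'\|_{(2)}^2+\frac{\Var_{(2)}(\rho)+\Var_{(2)}(\rho')}{t}+\E_\rho k+\E_{\rho'}k .
\end{equation}
Applying this to the point masses at two independent draws from $\rho$ gives
\begin{equation}\label{eq:T2}
\Var_{(1)}(\rho)\lesssim\Var_{(2)}(\rho)+\E_\rho k .
\end{equation}
Applying it to $\pi$ and to the conditional law of $\beta$ given any $W$, and averaging, gives
\begin{equation}\label{eq:T3}
\Var(\pi)-\E\|\beta-\E[\beta\mid W]\|^2\lesssim\E\|\E[\beta\mid W]-\E\beta\|_X^2+\Var(\pi)/t+\bar k .
\end{equation}

\end{document}
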